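\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\hst}{{\mathcal H}_{s,t}}
\newcommand{\ed}{{\rm ed}}
\newcommand{\edst}{{\rm ed}_{s,t}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\M}{{\bf M}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\thT}{\theta_{\rm T}}
\newcommand{\thP}{\theta_{\rm P}}
\newcommand{\WP}{W_{\rm P}}
\newcommand{\Nbar}{\overline{N}}

\title{The edit distance of induced-$K_{s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
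In this paper, we find the maximum edit distance of an $n$-vertex graph from the hereditary property of having no induced $K_{s,t}$, up to $o(n^2)$, for all but finitely many pairs $s\leq t$. It is $\frac{1}{s+t-1}\binom{n}{2}+o(n^2)$ whenever $s+t$ is odd. When $s+t$ is even, $s\geq 2$ and $t\geq 100$, the leading coefficient is given by an explicit quadratic or cubic equation.

We also find all accumulation points of the edit distance function of this property, for every $s\leq t$. The point $0$ is one exactly when $s\geq 3$, or $s=2$ and $t\geq 5$. There are no others, as Cox, Martin, and McGinnis conjectured.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Induced complete bipartite subgraphs}
A \emph{hereditary property} is a class of graphs that contains all isomorphic copies of the induced subgraphs of its members. We consider only properties with graphs of every order. For integers $1\leq s\leq t$, let $\hst$ be the hereditary property of having no induced copy of the complete bipartite graph $K_{s,t}$.

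\subsection{The edit distance function}
Given an $n$-vertex graph $G$ and a hereditary property $\HH$, let $\dist(G,\HH)$ be the least number of edge additions and deletions that turn $G$ into a member of $\HH$, divided by $\binom n2$. Let $\dist(n,\HH)$ be the largest value of this quantity over $n$-vertex graphs. The problem of finding $\dist(n,\HH)$ asymptotically goes back to Axenovich, K\'ezdy, and Martin~\cite{AKM} and to Alon and Stav~\cite{AS}. See~\cite{M} for a survey.

\begin{definition}[Balogh--Martin~\cite{BM}]
For $p\in[0,1]$, the \emph{edit distance function} of $\HH$ is
$$ \ed_{\HH}(p)=\lim_{n\to\infty}\max\bigl\{\dist(G,\HH) : |V(G)|=n,\ |E(G)|=\bigl\lfloor p\tbinom n2\bigr\rfloor\bigr\}. $$
\end{definition}

\begin{theorem}[Balogh--Martin~\cite{BM}; see also~\cite{AS,MT}]
The function $\ed_\HH$ is well defined, continuous and concave, and $\lim_{n\to\infty}\dist(n,\HH)=\max_{p}\ed_\HH(p)$.
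\end{theorem}

We write $\edst$ for the edit distance function of $\hst$ and $d^*_{s,t}$ for its maximum.

Balogh and Martin~\cite{BM} obtained $d^*_{1,t}=1/t$ and $d^*_{3,3}=3-2\sqrt2$. Marchant and Thomason~\cite{MT} showed that $\ed_{2,2}(p)=p(1-p)$. Martin and McKay~\cite{MM} proved that
\begin{equation}
\ed_{2,3}(p)=\min\bigl\{p(1-p),\tfrac{1-p}{2}\bigr\},\qquad
\ed_{2,4}(p)=\min\bigl\{p(1-p),\tfrac{1+7p}{15},\tfrac{1-p}{3}\bigr\},
\label{eq:known}
\end{equation}
and that $d^*_{2,t}=1/(t+1)$ for every odd $t$. Their work leaves $d^*_{2,t}$ open for every even $t\geq 6$, and we know of no further pair for which $d^*_{s,t}$ has been determined.

We determine $d^*_{s,t}$ for all but finitely many pairs. The answer depends on the parity of $s+t$. Our first result extends the case $s=2$ from~\cite{MM}.

\begin{theorem}
Let $1\leq s<t$. For all $p\in\bigl[\frac{s}{s+t-1},1\bigr]$, we have $\edst(p)=\frac{1-p}{t-1}$. Consequently, $d^*_{s,t}\geq\frac1{s+t-1}$. Moreover, if $s+t$ is odd, then
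$$ d^*_{s,t}=\frac{1}{s+t-1}. $$
\label{thm:odd}
\end{theorem}

The optimal editing rule in Theorem~\ref{thm:odd} comes from a perfect matching on $s+t-1$ points. If $s+t$ is even, there is no such matching. For large $t$, the best substitute has one triangle when $s\geq3$, and one five-vertex path when $s=2$.

\begin{theorem}
Let $2\leq s\leq t$, where $s+t$ is even.
\begin{enumerate}[(a)]
\item If $3\leq s<t$ and $t\geq 100$, then
$$ d^*_{s,t}=\frac{4}{2s+3t-6+\sqrt{(2s+t+2)^2-24s}}. $$
\item If $s=2$ and $t\geq 100$, then $d^*_{2,t}=\frac{1}{(t-1)(1+\rho)}$, where $\rho$ is the least positive solution of
$$ (3t-4)\rho^3-(t+2)\rho+2=0. $$
\item If $s=t\geq 9$, then $d^*_{t,t}=\frac{\rho}{(1+\rho)(1+(t-1)\rho)}$, where $\rho$ is the unique solution in $\bigl(1/\sqrt2,1\bigr)$ of
$$ (t-1)(1-\rho)=\frac1\rho+\frac{3\rho}{1+2\rho}. $$
\end{enumerate}
Moreover, in each case $\edst$ attains its maximum at exactly one point.
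\label{thm:even}
\end{theorem}

Some lower bound on $t$ is necessary. In Section~\ref{sec:small} we use the Petersen graph to show that the formula in (b) is false for $t=6$.

\subsection{Accumulation points}
Every edit distance function is the minimum of a family of functions $g_K$ indexed by colored regularity graphs, which are defined in Section~\ref{sec:tech}. Following Cox, Martin, and McGinnis~\cite{CMM}, we call $p_0\in[0,1]$ an \emph{accumulation point} of $\HH$ if there is no neighborhood of $p_0$ in $[0,1]$ on which a finite subfamily has the same minimum.

Marchant and Thomason~\cite{MT} used the $K_{3,3}$-free graphs of Brown~\cite{Bro} to find unexpectedly cheap editing rules for $\HH_{3,3}$ at small densities. Martin and McKay~\cite{MM} did the same for $\HH_{2,t}$, $t\geq9$, with the graphs of F\"uredi~\cite{Fur}. It was deduced in~\cite{CMM} that $0$ is an accumulation point of these properties. This fails for $\HH_{2,t}$ when $t\leq4$, which leaves the cases $5\leq t\leq 8$. It was also proved in~\cite{CMM} that $\HH_{t,t}$ has no accumulation point in $(0,1]$, and the same was conjectured for every $\hst$ (\cite[Conjecture 5.3]{CMM}, restated in~\cite{KM}). Our last result settles both matters.

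\begin{theorem}
Let $1\leq s\leq t$. The property $\hst$ has no accumulation point in $(0,1]$. The point $0$ is an accumulation point if and only if either $s\geq 3$, or $s=2$ and $t\geq5$. Moreover, if $t\geq5$ and $1/p$ is an odd power of $2$, then $\ed_{2,t}(p)\leq p(1-p)-p^3$.
\label{thm:acc}
\end{theorem}

Our approach follows the one that Kitaev and Martin~\cite{KM} used for comparability graphs. They encode each relevant colored regularity graph by an ordinary graph, study the linear system satisfied by its optimal weights, and eliminate candidates by an eigenvalue condition. In their problem the forbidden subgraphs force the encoding graph to be a union of paths. In ours they force only an expansion property, and most of the work lies in showing that this property and the linear system identify the optimal graph.

\section{Techniques for bounding the edit distance function}
\label{sec:tech}

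We begin with standard material from~\cite{AS,BM,MT}.

\begin{definition}
A \emph{colored regularity graph (CRG)} $K$ is a finite complete graph in which each vertex is white or black and each edge is white, black or gray. For a graph $F$, we write $F\mapsto K$ if some map $V(F)\to V(K)$ sends every adjacent pair to a single black vertex or to a black or gray edge, and every nonadjacent pair to a single white vertex or to a white or gray edge. Let $\KK_{s,t}$ be the set of CRGs $K$ with $K_{s,t}\not\mapsto K$.
\end{definition}

\begin{definition}
Let $\M_K(p)$ be the matrix indexed by $V(K)$ whose $uv$ entry is $p$, $1-p$ or $0$ according as the edge $uv$ (or the vertex $u$, if $u=v$) is white, black or gray. Put
$$ g_K(p)=\min\bigl\{\x^T\M_K(p)\x : \x^T\one=1,\ \x\geq{\bf 0}\bigr\}. $$
For $p\in(0,1)$, we call $K$ \emph{$p$-core} if deleting any nonempty proper subset of its vertices increases $g_K(p)$.
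\end{definition}

\begin{theorem}[Balogh--Martin~\cite{BM}; Marchant--Thomason~\cite{MT}]
For all $p\in[0,1]$, we have $\edst(p)=\min\{g_K(p):K\in\KK_{s,t}\}$.
\end{theorem}

Since $\KK_{s,t}$ is closed under deleting vertices, for $p\in(0,1)$ the minimum is attained by a $p$-core CRG. Part (b) of the next theorem has its origin in work of Sidorenko~\cite{Sid}.

\begin{theorem}[Marchant--Thomason~\cite{MT}; Martin~\cite{Mar}]
Let $K$ be $p$-core.
\begin{enumerate}[(a)]
\item If $p\leq1/2$, then $K$ has no black edge, and both ends of every white edge are black.
\item The optimal vector $\x$ is unique, has positive entries, and satisfies $\M_K(p)\x=g_K(p)\one$.
\end{enumerate}
\label{thm:core}
\end{theorem}

Throughout the paper, for $p\in(0,1)$, we use the variables
$$ m=t-1,\qquad \rho=\frac{p}{1-p},\qquad Y_K=\frac{1-p}{g_K(p)}. $$
Thus $1/g_K(p)=(1+\rho)Y_K$, and the aim is to maximize $Y_K$.

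Let $K(a,b)$ be the CRG with $a$ white vertices, $b$ black vertices and only gray edges. Its matrix is diagonal, so $Y_{K(a,b)}=a/\rho+b$. The vertices of $K_{s,t}$ cannot be covered by $t-1$ cliques, nor by an independent set and $s-1$ cliques. Hence, for $t\geq2$, both $K(0,m)$ and $K(1,s-1)$ lie in $\KK_{s,t}$, and
\begin{equation}
\edst(p)\leq\min\Bigl\{\frac{1-p}{m},\ \frac{1-p}{s-1+1/\rho}\Bigr\}.
\label{eq:gray}
\end{equation}

\begin{definition}
For a graph $W$ with vertex set $V$, let $K[W]$ be the CRG on $V$ in which all vertices are black, the edges of $W$ are white, and all other edges are gray. For $S\subseteq V$, let $N(S)$ be the set of vertices that have a $W$-neighbor in $S$; this set may meet $S$. We call $W$ \emph{admissible} if $|V\setminus N(S)|\leq m$ for every $s$-element set $S\subseteq V$.
\end{definition}

\begin{proposition}
We have $K[W]\in\KK_{s,t}$ if and only if $W$ is admissible. If $p\leq1/2$ and $K\in\KK_{s,t}$ is $p$-core, then either $Y_K\leq s-1+1/\rho$ or $K=K[W]$ for an admissible graph $W$.
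\label{prop:reduce}
\end{proposition}

\begin{proof}
A map witnesses $K_{s,t}\mapsto K[W]$ exactly when it is injective on each side of $K_{s,t}$ and the images $S$ and $T$ of the two sides satisfy $T\cap N(S)=\emptyset$. This gives the first statement.

For the second, we apply Theorem~\ref{thm:core}(a). If $K$ has no white vertex, then it has the form $K[W]$. Otherwise, $K$ has exactly one white vertex, because $K_{s,t}\mapsto K(2,0)$. It also has at most $s-1$ black vertices, since otherwise we could send the side of size $t$ to the white vertex and the other side to distinct black vertices. Recoloring edges gray and adding vertices cannot increase $g_K(p)$, so $Y_K\leq Y_{K(1,s-1)}$.
\end{proof}

For a vector $\y$ indexed by $V$ and a set $X\subseteq V$, write $\y(X)=\sum_{v\in X}\y(v)$. We will study the system
\begin{equation}
\y(v)+\rho\,\y\bigl(N(v)\bigr)=1\qquad\text{for all }v\in V.
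\label{eq:system}
\end{equation}
In matrix form it reads $({\bf I}+\rho{\bf A})\y=\one$, where ${\bf A}$ is the adjacency matrix of $W$. Adding up the equations gives
\begin{equation}
|V|=\y(V)+\rho\sum_{v\in V}\deg(v)\y(v).
\label{eq:sum}
\end{equation}

The perturbation argument in the next lemma is the eigenvalue test of~\cite{KM}. An earlier form of it, and a stronger form of part (c), are due to Martin and Riasanovsky~\cite{MR}.

\begin{lemma}
Let $K=K[W]$ and $p\in(0,1)$.
\begin{enumerate}[(a)]
\item If $\y\geq{\bf 0}$ solves~\eqref{eq:system}, then $Y_K\geq\y(V)$. Equality holds if ${\bf I}+\rho{\bf A}$ is positive definite.
\item If $K$ is $p$-core, then ${\bf I}+\rho{\bf A}$ is positive definite, and the unique solution of~\eqref{eq:system} satisfies $\y(V)=Y_K$ and $0<\y(v)\leq1$ for all $v$.
\item If $K$ is $p$-core and $\rho\geq1/\sqrt2$, then every component of $W$ is a clique.
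\end{enumerate}
\label{lem:weights}
\end{lemma}

\begin{proof}
Let ${\bf B}={\bf I}+\rho{\bf A}$, so that $\M_K(p)=(1-p){\bf B}$.

For (a), the vector $\x=\y/\y(V)$ has $\x^T{\bf B}\x=1/\y(V)$. If ${\bf B}$ is positive definite, then every $\x$ with $\x^T\one=1$ satisfies $1=(\x^T{\bf B}\y)^2\leq(\x^T{\bf B}\x)\,\y(V)$, by the Cauchy--Schwarz inequality.

For (b), let $\x$ be the optimal vector. By Theorem~\ref{thm:core}(b), $\y=Y_K\x$ is a positive solution of~\eqref{eq:system}, and so its entries are at most $1$. Let $\z\neq{\bf 0}$ satisfy $\z^T\one=0$. Then $\z^T{\bf B}\x=0$. For small $\epsilon>0$ the vector $\x+\epsilon\z$ is feasible but not optimal, so $\z^T{\bf B}\z>0$. Every vector is the sum of a multiple of $\x$ and a vector orthogonal to $\one$, so ${\bf B}$ is positive definite.

For (c), an induced three-vertex path would give a principal submatrix of ${\bf B}$ with the eigenvalue $1-\sqrt2\rho\leq0$.
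\end{proof}

The following lemma says that a CRG can improve on $K(0,m)$ only if its white graph expands well.

\begin{lemma}
Let $t\geq 2$, let $W$ be admissible, and suppose that $K[W]$ is $p$-core with $Y_{K[W]}>m$. Let $j=|V|-m$, let $\y$ solve~\eqref{eq:system}, and let $d$ be the mean of the $m$ smallest degrees of $W$. Then $j\geq1$, and every $s$-set $S\subseteq V$ satisfies
\begin{equation}
|N(S)|\geq j>\rho\sum_{v\in V}\deg(v)\y(v)\geq\rho md.
\label{eq:expand}
\end{equation}
\label{lem:expand}
\end{lemma}

\begin{proof}
We have $|V|\geq\y(V)>m$, so $j\geq1$. The first inequality in~\eqref{eq:expand} is admissibility, and the second follows from~\eqref{eq:sum}. The third holds because the weights lie in $[0,1]$ and their sum exceeds $m$.
\end{proof}

Finally, we describe the constructions. Let
$$ \thT(\rho)=\frac{3\rho}{1+2\rho},\qquad \thP(\rho)=\frac{\rho(3-6\rho+\rho^2)}{1-3\rho^2}. $$
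For even $t\geq4$, let $\WP$ be the graph on $t+1$ vertices that has one component equal to a five-vertex path and all other components equal to single edges. For $s=2$, part (a) below appears in~\cite{MM}.

\begin{proposition}
Let $p\in(0,1)$.
\begin{enumerate}[(a)]
\item If $s+t$ is odd, then $\edst(p)\leq1/(m+s)$.
\item If $s+t\geq4$ is even, then $\edst(p)\leq1/\bigl(m+s-\thT(\rho)\bigr)$.
\item If $t\geq4$ is even and $\rho<1/2$, then $\ed_{2,t}(p)\leq g_{K[\WP]}(p)=1/\bigl(m+2-\thP(\rho)\bigr)$.
\end{enumerate}
\label{prop:constr}
\end{proposition}

\begin{proof}
We use graphs on $m+s$ vertices: a perfect matching in (a), a triangle together with a matching on the remaining vertices in (b), and $\WP$ in (c). In the first two, $|N(S)|\geq|S|$ for all $S$. In $\WP$ there is no isolated vertex and no two leaves share a neighbor, so $|N(S)|\geq2$ whenever $|S|=2$. Hence all three are admissible.

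We solve~\eqref{eq:system} on each component. The weights are $1/(1+\rho)$ on an edge and $1/(1+2\rho)$ on a triangle. On the path they are
$$ \bigl[\,1-\rho b,\ b,\ 1-2\rho b,\ b,\ 1-\rho b\,\bigr],\qquad b=\frac{1-2\rho}{1-3\rho^2}\in(0,1). $$
All of these are nonnegative. If $D$ is the set of vertices of degree $2$, then~\eqref{eq:sum} gives $(1+\rho)\y(V)=m+s-\rho\,\y(D)$. In the three cases, $\rho\,\y(D)$ equals $0$, $\thT(\rho)$ and $\thP(\rho)$. Now apply Lemma~\ref{lem:weights}(a). In (c) the matrix ${\bf I}+\rho{\bf A}$ is positive definite because $\WP$ has maximum degree $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}

Let $p_1=s/(s+t-1)\leq1/2$, which corresponds to $\rho=s/m$. We claim that at $p=p_1$, every $p$-core $K\in\KK_{s,t}$ has $Y_K\leq m$.

Since $1\leq s\leq m$, we have $s-1+1/\rho=s-1+m/s\leq m$. By Proposition~\ref{prop:reduce}, a counterexample must therefore be $K[W]$ for an admissible $W$. Let $S$ consist of $s$ vertices of smallest degree in $W$. In the notation of Lemma~\ref{lem:expand}, we get $|N(S)|\leq sd=\rho md$, which contradicts~\eqref{eq:expand}.

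Hence $\edst(p_1)\geq(1-p_1)/m=1/(s+t-1)$. Since $\edst$ is concave and $\edst(1)\geq0$, it follows that $\edst(p)\geq(1-p)/m$ on $[p_1,1]$, and~\eqref{eq:gray} gives equality. If $s+t$ is odd, then Proposition~\ref{prop:constr}(a) shows that $1/(s+t-1)$ is the maximum. This proves Theorem~\ref{thm:odd}.

\section{Proof of Theorem~\ref{thm:even}}

In this section $m+s$ is odd. Let $\theta=\thP$ if $s=2$, and let $\theta=\thT$ otherwise. The function $\thT$ is strictly increasing on $[0,\infty)$. The function $\thP$ is strictly increasing on $[0,1/4]$, where its numerator increases and its denominator decreases. On that interval,
$$ \thT(\rho)-\thP(\rho)=\frac{2\rho^3(1-\rho)}{(1+2\rho)(1-3\rho^2)}\geq0. $$

If $s<t$, let $\rho^*$ be the unique solution in $(0,s/m)$ of
\begin{equation}
m\rho+\theta(\rho)=s,
\label{eq:cross}
\end{equation}
and let $Y^*=m$. For $s\geq3$, this equation is $2m\rho^2+(m+3-2s)\rho-s=0$. For $s=2$, it is the cubic in part (b) of the theorem.

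If $s=t$, then $m\geq8$. The function $m\rho+1/\rho+\thT(\rho)$ is strictly increasing for $\rho\geq1/\sqrt2$. It is less than $m$ at $1/\sqrt2$ and greater than $m$ at $1$. Let $\rho^*\in(1/\sqrt2,1)$ be the point at which it equals $m$, and let $Y^*=m+1/\rho^*$.

In every case $\rho^*<1$, so $p^*=\rho^*/(1+\rho^*)<1/2$. Furthermore,
\begin{equation}
(1+\rho^*)Y^*=m+s-\theta(\rho^*),
\label{eq:value}
\end{equation}
and the value claimed for $d^*_{s,t}$ is the reciprocal of~\eqref{eq:value}.

The upper bound follows at once. On $(0,p^*]$ we use Proposition~\ref{prop:constr}(b) or (c), which gives a strictly increasing bound. On $[p^*,1)$ we use the first term of~\eqref{eq:gray} if $s<t$ and the second if $s=t$, which gives a strictly decreasing bound. At $p^*$ both bounds equal the claimed value.

For the lower bound, we must show that at $p=p^*$ every $p$-core $K\in\KK_{s,t}$ has $Y_K\leq Y^*$. First we check that
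\begin{equation}
s-1+1/\rho^*\leq Y^*.
\label{eq:white}
\end{equation}
If $s=t$, this is an equality. If $3\leq s<t$, then $\theta(\rho^*)<1$ gives $1/\rho^*<m/(s-1)$. This is at most $m-s+1$, because $s-1$ and $m-s+1$ are both at least $2$ and have sum $m$. If $s=2$, then $\theta(\rho^*)<1/2$ and so $1/\rho^*<2m/3\leq m-1$.

By Proposition~\ref{prop:reduce}, only the CRGs $K[W]$ remain. In view of~\eqref{eq:value} and~\eqref{eq:white}, Lemma~\ref{lem:cliques} below deals with them when $\rho^*\geq1/\sqrt2$. This range includes the case $s=t$ and excludes the case $s=2$. Lemma~\ref{lem:main} deals with them when $\rho^*<1/\sqrt2$.

\begin{lemma}
Let $m+s$ be odd, $m\geq6$ and $1/\sqrt2\leq\rho<1$. If $W$ is admissible and $K[W]$ is $p$-core, then
$$ Y_{K[W]}\leq\max\Bigl\{m,\ s-1+\frac1\rho,\ \frac{m+s-\thT(\rho)}{1+\rho}\Bigr\}. $$
\label{lem:cliques}
\end{lemma}

\begin{proof}
Write $Y=Y_{K[W]}$ and $\theta=\thT(\rho)$, and note that $1/2<\rho<\theta<1$. Suppose that $Y$ exceeds all three quantities. Let $W$ have $k$ vertices, of which $i$ are isolated. By Lemma~\ref{lem:expand}, we have $k\geq t$ and $i<s$.

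By Lemma~\ref{lem:weights}, the components of $W$ are cliques, and a component of order $c$ contributes $c/(1+(c-1)\rho)<1/\rho$ to $Y$. Define the \emph{loss} of such a component to be
$$ \ell(c)=\max\{c,2\}-\frac{(1+\rho)c}{1+(c-1)\rho}. $$
Then $\ell(1)=1-\rho$, $\ell(2)=0$, $\ell(3)=\theta$, and $\ell(c)>c-1-1/\rho>c-5/2$ for $c\geq4$. If $L$ is the total loss, then $(1+\rho)Y=k+i-L$.

List the vertices component by component, with the components in nondecreasing order of size. Let $S$ consist of the first $s$ vertices, and let the last of these lie in a component $C$ of order $c\geq2$. Then $|N(S)\cap C|\leq|S\cap C|+c-2$, and so $k-m\leq|N(S)|\leq s-i+c-2$. Since $(1+\rho)Y>m+s-\theta$, we obtain
\begin{equation}
k+i\leq m+s+c-2\qquad\text{and}\qquad L<c-2+\theta.
\label{eq:loss}
\end{equation}

If $c=2$, then $L<\theta$, so no component has more than two vertices. Hence $k+i$ is even. As $m+s$ is odd, $(1+\rho)Y\leq k+i\leq m+s-1$, a contradiction.

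Thus $c\geq3$. The component $C$ is not the last one, since otherwise $Y<s-1+1/\rho$. If $c\geq4$, then $L>2c-5\geq c-1$, contrary to~\eqref{eq:loss}. So $c=3$, and by~\eqref{eq:loss} the other components have total loss less than $1$. It follows that $C$ is followed by a single triangle and nothing else, and that $i(1-\rho)<1-\theta<1-\rho$. Hence $i=0$ and $(1+\rho)Y\leq k\leq s+5\leq m+s-1$, again a contradiction.
\end{proof}

\begin{lemma}
Let $2\leq s<t$, where $m+s$ is odd and $m\geq99$, and suppose that $\rho^*<1/\sqrt2$. If $p=p^*$, $W$ is admissible and $K[W]$ is $p$-core, then $Y_{K[W]}\leq m$.
\label{lem:main}
\end{lemma}

\begin{proof}
Write $\rho=\rho^*$ and $\theta=\theta(\rho^*)$. We have $m\rho=s-\theta$ and $0<\theta\leq3\rho/(1+2\rho)$. Since $2\rho^2<1$, it follows that
\begin{equation}
\theta<\min\{1,\ 3\rho,\ 3(1-\rho)\}\qquad\text{and}\qquad\theta m<3s.
\label{eq:theta}
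\end{equation}
Note also that $\rho<6/99<1/16$ whenever $s\leq6$.

Suppose that $Y_{K[W]}>m$, and let $j$, $\y$ and $d$ be as in Lemma~\ref{lem:expand}. Let $r$ be the $s$-th smallest degree in $W$. Partition $V$ into the sets $V_<$, $V_=$ and $V_>$ of vertices whose degree is less than, equal to, and greater than $r$. Put
$$ \sigma=\sum_{v\in V_<}\bigl(r-\deg(v)\bigr),\qquad \eta=\sum_{v\in V_>}\bigl(\deg(v)-r\bigr)\y(v). $$
Then $\sum_v\deg(v)\y(v)\geq rm-\sigma+\eta$, so~\eqref{eq:expand} gives
\begin{equation}
j>(s-\theta)r-\rho\sigma+\rho\eta.
\label{eq:j}
\end{equation}

Call an $s$-set $S$ \emph{low} if $V_<\subseteq S\subseteq V_<\cup V_=$. Low sets exist, and the degrees in a low set add up to $sr-\sigma$. Call a pair of vertices of $V_=$ \emph{linked} if they have a common neighbor. If a low set $S$ contains $a\geq 0$ disjoint linked pairs, then $j\leq|N(S)|\leq sr-\sigma-a$, and therefore
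\begin{equation}
(1-\rho)\sigma+a+\rho\eta<\theta r.
\label{eq:key}
\end{equation}
Taking $a=0$ and using~\eqref{eq:theta}, we see that $r\geq1$ and $\sigma<3r$. The rest of the proof has four steps.

\medskip
\noindent\emph{First, we show that $r\leq8$ if $s\leq6$, and that $r\leq5$ if $s\geq7$.}
Let $Q$ consist of $m$ vertices of smallest degree. Then $md\geq mr-\sigma>(m-3)r$, so $0<r<\frac{33}{32}d$. For $v\in V$, let $e_v=|N(v)\cap Q|$, so that $\sum_ve_v=md$. Choose a uniformly random sequence $u_1,\ldots,u_s$ of distinct vertices of $Q$, and let $S=\{u_1,\ldots,u_s\}$. By~\eqref{eq:expand},
\begin{equation}
(s-\theta)d=\rho md<j\leq{\mathbb E}|N(S)|\leq sd.
\label{eq:random}
\end{equation}

Suppose that $s\leq6$, and let $\bar e=md/(m+j)$ be the mean of the numbers $e_v$. By convexity,
$$ {\mathbb E}|N(u_1)\cap N(u_2)|=\sum_{v\in V}\frac{e_v(e_v-1)}{m(m-1)}\geq\frac{d(\bar e-1)}{m-1}. $$
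We also have $|N(S)|\leq\sum_{a=1}^s\deg(u_a)-\sum_{a=2}^s|N(u_1)\cap N(u_a)|$. Together with~\eqref{eq:random}, this gives $(s-1)(\bar e-1)<\theta(m-1)<3s$, that is, $\bar e<(4s-1)/(s-1)$. On the other hand, $j\leq sd$ gives $1/\bar e\leq1/d+s/m$. Thus, for each $s\in\{2,\ldots,6\}$,
$$ \frac1d>\frac{s-1}{4s-1}-\frac{s}{99}>0.12, $$
and so $r\leq8$.

Now suppose that $s\geq7$, and let $\gamma=(s-1)/(m-1)$. If $v$ has a neighbor $u\in Q$, then $v\in N(S)$ requires either that $u\in S$, or that $u\notin S$ and one of the other $e_v-1$ neighbors lies in $S$. Hence
$$ {\mathbb P}\bigl(v\in N(S)\bigr)\leq\frac sm+(e_v-1)\frac{s(m-s)}{m(m-1)}=\frac sm\bigl(\gamma+(1-\gamma)e_v\bigr). $$
The last expression is an upper bound when $e_v=0$ as well. Summing over the $m+j$ vertices gives $j(1-s\gamma/m)\leq s\gamma+s(1-\gamma)d$. Substituting $j>\rho md$, we get $d\bigl(s\gamma(1-\rho)-\theta\bigr)<s\gamma$, and so
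$$ \frac1d>1-\rho-\frac{\theta(m-1)}{s(s-1)}>1-\rho-\frac{3}{s-1}>0.19. $$
For the last inequality, use $\rho<30/99$ if $s\leq30$ and $\rho<1/\sqrt2$ if $s\geq31$. Hence $r\leq5$.

\medskip
\noindent\emph{Second, we show that there are few linked pairs.}
Fix a maximal family of disjoint linked pairs, and let $\nu$ be its size. Let $l=|V_<|$, so that $l\leq\min\{\sigma,s-1\}$. By the first step, $\theta r<24s/99<s/4$. We claim that
$$ (1-\rho)l+\bigl\lfloor(s-l)/2\bigr\rfloor\geq s/4. $$
If $s-l\geq2$, this holds because $1-\rho>1/4$ and $\lfloor(s-l)/2\rfloor\geq(s-l)/3$. If $s-l=1$, the left side is $(1-\rho)(s-1)$. This is at least $\frac{15}{32}s$ when $s\leq6$, and at least $\frac67\bigl(1-\frac1{\sqrt2}\bigr)s>s/4$ when $s\geq7$.

By~\eqref{eq:key}, no low set contains $\lfloor(s-l)/2\rfloor$ disjoint linked pairs. Therefore $\nu<\lfloor(s-l)/2\rfloor$, and some low set contains all $\nu$ pairs. By~\eqref{eq:key} and~\eqref{eq:theta},
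\begin{equation}
(1-\rho)\sigma+\nu+\rho\eta<\theta r\qquad\text{and}\qquad\sigma+2\nu+\eta<3r.
\label{eq:few}
\end{equation}

\medskip
\noindent\emph{Third, we show that $r=1$.}
Suppose that $r\geq2$. Let $R$ be obtained from $V_=$ by removing the $\nu$ pairs, and let $X=V\setminus R$. By~\eqref{eq:few}, $\y(X)\leq\sigma+2\nu+\eta<3r$, and so $|R|\geq\y(R)>m-3r$. By maximality, the vertices of $R$ have pairwise disjoint neighborhoods. Hence $|V|\geq r|R|$, which gives $|X|>(r-1)(m-3r)$.

Now add up~\eqref{eq:system} over $v\in X$. Each vertex has at most one neighbor in $R$, so
$$ |X|\leq\y(X)+\rho|X|+\rho\sum_{v\in X}\deg(v)\y(v)\leq\rho|X|+(1+\rho r)\y(X)+\rho\eta. $$
Since $\rho\eta<r$, we obtain $(1-\rho)|X|<r(4+3\rho r)$. Therefore
$$ m<3r+\frac{r(4+3\rho r)}{(r-1)(1-\rho)}. $$
If $s\leq6$, then $r\leq8$ and $\rho<1/16$, so the right side is less than $36$. If $s\geq7$, then $\rho<0.71$, and for $r=2,3,4,5$ the right side is less than $63$, $63$, $70$ and $79$, respectively. Each case contradicts $m\geq99$.

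\medskip
\noindent\emph{Fourth, we identify $W$.}
As $r=1$, the set $V_<$ consists of $\sigma$ isolated vertices, and $V_=$ consists of at least $s-\sigma$ leaves. By~\eqref{eq:few}, $\nu=0$, so no two leaves share a neighbor. A low set shows that $j\leq s-\sigma$, and~\eqref{eq:j} shows that $j>s-\sigma-1$. Thus $j=s-\sigma$. It follows that
\begin{equation}
|N(Z)|\geq|Z|\quad\text{for every set $Z$ of at most $s-\sigma$ nonisolated vertices.}
\label{eq:hall}
\end{equation}
Indeed, adding to $Z$ all the isolated vertices and $s-\sigma-|Z|$ further leaves produces an $s$-set with at most $|N(Z)|+j-|Z|$ neighbors.

Split $V_>$ into the set $B_1$ of vertices that are adjacent to a leaf and the set $B_0$ of those that are not. The edges at the leaves form a perfect matching of $V_=\cup B_1$. The number of nonisolated vertices is $m+s-2\sigma$, which is odd. So $|B_0|$ is odd.

Add up~\eqref{eq:system} over $v\in V_>$. The leaves contribute at most $\rho|B_1|$, and $1+\rho\deg(v)\leq(1+2\rho)(\deg(v)-1)$ for $v\in V_>$. Hence
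$$ |B_0|+(1-\rho)|B_1|\leq\sum_{v\in V_>}\bigl(1+\rho\deg(v)\bigr)\y(v)\leq(1+2\rho)\eta. $$
By~\eqref{eq:few}, the right side is less than $\frac{1+2\rho}{\rho}\bigl(\theta-(1-\rho)\sigma\bigr)\leq3-3(1-\rho)\sigma$. So $B_0$ consists of a single vertex $z$, and
\begin{equation}
(1-\rho)\bigl(|B_1|+3\sigma\bigr)<2.
\label{eq:last}
\end{equation}

All neighbors of $z$ lie in $B_1$. Let $Z$ consist of $z$ and the leaves attached to these neighbors. Then $|Z|=\deg(z)+1$ and $N(Z)=N(z)$, so~\eqref{eq:hall} forces $\deg(z)\geq s-\sigma$. Thus $|B_1|+3\sigma\geq s$, and~\eqref{eq:last} gives $s<2/(1-1/\sqrt2)<7$. But then $\rho<1/16$, and~\eqref{eq:last} gives $|B_1|+3\sigma\leq2$. We conclude that $s=2$, $\sigma=0$ and $|B_1|=\deg(z)=2$.

Consequently $W$ is $\WP$, possibly with one more edge joining the two vertices of $B_1$. Adding a white edge cannot decrease $g$. By Proposition~\ref{prop:constr}(c) and~\eqref{eq:cross},
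$$ Y_{K[W]}\leq Y_{K[\WP]}=\frac{m+2-\theta}{1+\rho}=m. $$
This contradiction proves Lemma~\ref{lem:main}.
\end{proof}

With Lemmas~\ref{lem:cliques} and~\ref{lem:main} established, the proof of Theorem~\ref{thm:even} is complete.

\section{Proof of Theorem~\ref{thm:acc}}

We begin with the pairs for which finitely many CRGs suffice on all of $[0,1]$. Clearly $\ed_{1,1}(p)=p$. For $s=1<t$, Theorem~\ref{thm:odd}, concavity and~\eqref{eq:gray} recover the known formula $\ed_{1,t}(p)=\min\{p,(1-p)/m\}$. For $s=2$ and $t\leq4$, the functions quoted in the introduction are attained by $K(1,1)$, by $K(0,t-1)$ and, for the middle term of $\ed_{2,4}$ in~\eqref{eq:known}, by one CRG on $15$ vertices~\cite{MT,MM}. From now on we assume that $s\geq3$, or that $s=2$ and $t\geq5$.

\subsection{The point $0$}
It is enough to find arbitrarily small $p>0$ with $\edst(p)<g_{K(1,s-1)}(p)$, as was observed in~\cite{CMM}. Indeed, for such $p$, Proposition~\ref{prop:reduce} shows that every optimal CRG contains a $p$-core $K[W]$ with $|V(W)|\geq Y_{K[W]}>1/\rho$, and $1/\rho$ is unbounded as $p\to0$.

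For $s\geq3$, we use the construction of Marchant and Thomason~\cite{MT}. By~\cite{Bro}, there is a constant $c>0$ such that, for infinitely many $k$, some bipartite graph $G$ on $k$ vertices has at least $ck^{5/3}$ edges and contains no $K_{3,3}$. Let $W$ be the complement of $G$. Suppose that $S$ and $T$ are $3$-sets with $T\cap N(S)=\emptyset$ in $W$. If they are disjoint, then $G$ contains $K_{3,3}$, and if they meet, then $G$ contains a triangle. So there are no such sets, and $W$ is admissible. With uniform weights and $p=k^{-2/3}/c$,
$$ g_{K[W]}(p)\leq p+\frac1k-2cpk^{-1/3}=p-(cp)^{3/2}. $$
For large $k$, this is less than $g_{K(1,s-1)}(p)=p-O(p^2)$.

For $s=2$, we use a quotient of the distance-regular graphs of de Caen, Mathon, and Moorhouse~\cite{dCMM}. The property that we need is the following, and we verify it in Appendix~\ref{sec:field}.

\begin{lemma}[de Caen--Mathon--Moorhouse~\cite{dCMM}]
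Let $q$ be an odd power of $2$, let $P=\F_q\times\F_2$, and define $f:P\times P\to\F_q$ by
$$ f\bigl((a,i),(b,j)\bigr)=a^2b+ab^2+(i+j)(a^3+b^3). $$
For distinct $x,x'\in P$, the map $z\mapsto f(x,z)+f(x',z)$ takes each value in $\F_q$ exactly twice.
\label{lem:field}
\end{lemma}

Let $\Gamma$ be the additive group $\F_q/\F_2$, and let $V=P\times\Gamma$, so that $|V|=q^2$. Say that $(x,\xi)$ and $(z,\zeta)$ are \emph{related} if $\xi+\zeta=f(x,z)$ in $\Gamma$. This relation is symmetric and reflexive, and each vertex is related to exactly $2q$ vertices. Let $W$ be the graph of unrelated pairs, which is regular of degree $q^2-2q$.

The vertices related to both $(x,\xi)$ and $(x',\xi')$ correspond to the solutions $z\in P$ of $f(x,z)+f(x',z)=\xi+\xi'$ in $\Gamma$. By Lemma~\ref{lem:field}, there are four solutions if $x\neq x'$. There are none if $x=x'$ and $\xi\neq\xi'$. Hence $W$ is admissible for $s=2$ and every $t\geq5$. With uniform weights and $p=1/q$,
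$$ \ed_{2,t}(p)\leq\frac{1-p+p(q^2-2q)}{q^2}=p(1-p)-p^3<g_{K(1,1)}(p). $$

\subsection{The interval $(0,1]$}
We use two known results. The property $\HH_{t,t}$ has no accumulation point in $(0,1]$~\cite{CMM}, and $1/2$ is not an accumulation point of any hereditary property~\cite[Theorem 39]{MR}. So let $s<t$, and suppose that $p_0\in(0,1]\setminus\{1/2\}$ is an accumulation point.

For each $n$, consider the finite family consisting of $K(0,m)$, $K(1,s-1)$ and all members of $\KK_{s,t}$ with at most $n$ vertices. This family fails to attain $\edst(p_n)$ at some $p_n>0$ with $|p_n-p_0|<1/n$. By Theorem~\ref{thm:odd}, $p_n<1/2$, and so $p_0<1/2$. By Proposition~\ref{prop:reduce}, $\edst(p_n)$ is attained by a $p_n$-core CRG $K[W]$, where $W$ is admissible and has $k>n$ vertices, and where $Y=Y_{K[W]}>s-1+1/\rho$.

We suppress the index $n$ and let $n\to\infty$, so that $\rho\to\rho_0=p_0/(1-p_0)\in(0,1)$. Let $\y$ solve~\eqref{eq:system}, and write $\Nbar(v)=V\setminus N(v)$. Then
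\begin{equation}
\y\bigl(\Nbar(v)\bigr)=Y-\frac{1-\y(v)}{\rho}>s-1+\frac{\y(v)}{\rho}\qquad\text{for all }v\in V.
\label{eq:nbar}
\end{equation}
Every $s$-set $S$ has $\y(N(S))\leq s/\rho$, so $Y\leq m+s/\rho$ is bounded.

First, we find $s-1$ vertices of weight close to $1$. For $X\subseteq V$, let $\Pi(X)$ be the sum of $\y(v_1)\cdots\y(v_s)$ over all sequences of $s$ distinct vertices of $X$. By admissibility, an $s$-set lies in $\Nbar(v)$ for at most $m$ vertices $v$. Hence some vertex $v$ satisfies $\Pi(\Nbar(v))\leq\delta^s$, where $\delta=(m/k)^{1/s}Y\to0$. By~\eqref{eq:nbar}, $|\Nbar(v)|\geq s$. Let $U$ consist of the $s-1$ heaviest vertices of $\Nbar(v)$. Choosing the terms of a sequence one at a time shows that $\Pi(\Nbar(v))\geq\bigl(\y(\Nbar(v))-\y(U)\bigr)^s$. Therefore
\begin{equation}
s-1<Y-1/\rho\leq\y\bigl(\Nbar(v)\bigr)\leq\y(U)+\delta\leq s-1+\delta.
\label{eq:limit}
\end{equation}
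Let $Z=N(U)$. By~\eqref{eq:system} and~\eqref{eq:limit},
$$ \y(Z)\leq\sum_{u\in U}\frac{1-\y(u)}{\rho}<\frac\delta\rho\to0. $$
Every vertex of $U$ has weight greater than $1-\delta$, so $Z\cap U=\emptyset$ for large $n$.

Second, we show that $1/\rho_0>t-s$. Put $h=t-s$, and suppose that $1/\rho_0\leq h$. By~\eqref{eq:limit} and continuity, $(1-p_0)/\edst(p_0)=s-1+1/\rho_0\leq m$. By~\eqref{eq:gray}, equality holds. Thus $\rho_0=1/h$, which implies $h\geq2$, and $1/\edst(p_0)=m+m/h$. Proposition~\ref{prop:constr} now gives
$$ (s-1)\Bigl(1-\frac1h\Bigr)=s-\frac mh\leq
\begin{cases} 0,&\text{if $h$ is odd;}\\ 3/(h+2),&\text{if $h$ is even.}\end{cases} $$
With $s\geq2$ and $h\geq2$, the only solution is $s=h=2$. But we have excluded the pair $(s,t)=(2,4)$.

Finally, let $\mu$ be the largest weight of a vertex outside $U$. For $x\notin U$, the set $\Nbar(x)\setminus Z=V\setminus N(U\cup\{x\})$ has at most $m$ elements. If $a$ of them lie in $U$, then
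\begin{equation}
\y\bigl(\Nbar(x)\bigr)\leq a+(m-a)\mu+\y(Z).
\label{eq:final}
\end{equation}
Choose $x\notin U$ of weight $\mu$. Since $a\leq s-1$ and $\mu\leq1$, the inequalities~\eqref{eq:nbar} and~\eqref{eq:final} give $(1/\rho-h)\mu<\y(Z)$. Hence $\mu\to0$, and $Z\neq\emptyset$ for large $n$. Now choose $x\in Z$ instead. Then $a\leq s-2$, and the same two inequalities give $1<m\mu+\y(Z)$. The right side tends to $0$, which is a contradiction. This proves Theorem~\ref{thm:acc}.

\section{Remarks}

\subsection{The remaining values of $d^*_{s,t}$}
\label{sec:small}
Our results leave $d^*_{s,t}$ undetermined for finitely many pairs, all of which have $s+t$ even and $t<100$. For those with $s<t$, Theorem~\ref{thm:odd} and Proposition~\ref{prop:constr}(b) give
$$ \frac1{s+t-1}\leq d^*_{s,t}<\frac1{s+t-2}. $$

We have not optimized the constant $100$, but exceptions do occur. Let $W$ be an $r$-regular graph on $t+2r-2$ vertices with no $4$-cycle. Any two of its vertices have at least $2r-1$ neighbors in total, so $W$ is admissible for $s=2$. Hence $\ed_{2,t}(p)\leq\bigl(1+(r-1)p\bigr)/(t+2r-2)$. Comparing this with $(1-p)/(t-1)$ gives $d^*_{2,t}\leq1/(t+1-1/r)$. Bounds that come from regular graphs in this way were studied in~\cite{MM}. The Petersen graph gives $d^*_{2,6}\leq0.15$, whereas the formula in Theorem~\ref{thm:even}(b) would give a value greater than $0.153$.

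\begin{question}
Does the formula in Theorem~\ref{thm:even}(a) hold for all $3\leq s<t$ with $s+t$ even?
\end{question}

\subsection{The path and the triangle}
Since $\thP(\rho)<\thT(\rho)$ for small $\rho>0$, a five-vertex path is slightly better than a triangle together with an edge. However, the first, third and fifth vertices of the path have only two neighbors in total. So the path can replace the triangle when $s=2$ but not when $s\geq3$, which accounts for the different formulas in parts (a) and (b) of Theorem~\ref{thm:even}.

\subsection{Small densities for $\HH_{2,5}$}
Our construction improves on $p(1-p)$ for $\HH_{2,5}$ only near a sparse sequence of densities. That is enough to make $0$ an accumulation point, but it says nothing about the densities in between.

\begin{question}
Is $\ed_{2,5}(p)<p(1-p)$ for all sufficiently small $p>0$?
\end{question}

\appendix

\section{Proof of Lemma~\ref{lem:field}}
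\label{sec:field}

Let $x=(a,i)$, $x'=(b,j)$, $z=(c,l)$ and $u=a+b$. Then
$$ f(x,z)+f(x',z)=u^2c+uc^2+(i+j)c^3+(i+l)a^3+(j+l)b^3. $$

If $i\neq j$, then this equals $(c+u)^3$ plus a term that does not depend on $c$. Since $q$ is an odd power of $2$, the number $q-1$ is not divisible by $3$, and cubing permutes $\F_q$. So each value is taken once for each of the two choices of $l$.

If $i=j$, then $u\neq0$. Put $\psi(w)=w^2+w$. This map is two-to-one from $\F_q$ onto the subgroup $T$ of elements of trace $0$. We have $a^3+b^3=u^3\bigl(1+\psi(a/u)\bigr)$, and so
$$ f(x,z)+f(x',z)=u^3\Bigl[\psi(c/u)+(i+l)\bigl(1+\psi(a/u)\bigr)\Bigr]. $$
The element $1$ has trace $1$, because $\F_q$ has odd degree over $\F_2$. Hence the bracket takes each value in $T$ twice when $l=i$, and each value outside $T$ twice when $l\neq i$. \qed

\end{document}
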